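\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Large Deviations of Guessing: An Exact Criterion and a Sharp Threshold for Finitary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanawal and Sundaresan showed that the limiting guessing exponents of positive order exist when the information spectrum has the large deviation property (LDP), and asked whether finitary codings of memoryless processes have that property. Their theorem is first strengthened to an equivalence: the logarithm of the number of guesses satisfies the LDP if and only if the source has a counting profile, a condition strictly weaker than theirs. No convexity or differentiability is assumed. Finitary sources are treated next. If such a source has alphabet $\X$ and entropy rate $H$, and the length of its coding window has tail exponent $c$, then the guessing exponent of order $\rho$ exists for $-c/H\le\rho\le c/(\ln|\X|-H)$. Both constants are shown to be best possible. In particular, the question has a negative answer, and a stationary ergodic process need not have a R\'enyi entropy rate. The answer is positive when the coding window has superexponential tails.
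\end{abstract}

\begin{IEEEkeywords}
guessing, information spectrum, large deviations, finitary coding, R\'enyi entropy rate.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

Let $\X$ be a finite alphabet with at least two letters, and put $L=\ln|\X|$. A source is a sequence $(P_n:n\in\mathbb{N})$, where $P_n$ is the probability mass function (pmf) of a random string $X^n\in\X^n$. An attacker who tests candidates for $X^n$ one at a time does best by testing the more probable ones first (Massey \cite{Massey}). Let $G_n^*(x^n)$ be the position of $x^n$ in such an ordering, and define
\[
 E_n(\rho):=\frac1n\ln\Ex\left[G_n^*(X^n)^\rho\right],\qquad Y_n:=\frac1n\ln G_n^*(X^n).
\]
We call $Y_n$ the {\em guesswork}. The upper and lower limits of $E_n(\rho)$ are written $\overline E(\rho)$ and $\underline E(\rho)$. When they agree, their value is the {\em limiting guessing exponent} $E(\rho)$.

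Arikan \cite{Arikan} evaluated $E(\rho)$ for independent and identically distributed (iid) sources, Malone \& Sullivan \cite{MS} for Markov chains, and Pfister \& Sullivan \cite{PS} for a wider class of stationary sources. Hanawal \& Sundaresan \cite[Prop.~7]{HS} unified these results. Let $\nu_n$ be the distribution of the {\em information spectrum} $-n^{-1}\ln P_n(X^n)$. They proved that if $(\nu_n)$ has the large deviation property (LDP) with rate function $I$, then
\begin{equation}
 \label{eqn:HS}
 E(\rho)=\sup_{t\in\mathbb{R}}\{\rho t-(1+\rho)I(t)\}
\end{equation}
for all $\rho>0$. Christiansen \& Duffy \cite{CD} then obtained the LDP for the guesswork itself. They assumed that $E$ exists and is continuously differentiable on $(-1,\infty)$, and that the largest probability has a limiting exponent. Li \cite{Li} allowed side information under a similar smoothness assumption. Explicit tail exponents for iid sources are in Beirami et al.\ \cite{Beirami} and Girish, Motter \& Telatar \cite{GMT}.

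To apply such results, one must verify their hypotheses. Cuneo, Jak\v{s}i\'c, Pillet \& Shirikyan \cite{CJPS} proved the LDP for the information spectrum under a decoupling condition, which requires probabilities to be nearly multiplicative over all pairs of strings. Wu, Li, Xu \& Han \cite{WLXH} proved that the R\'enyi entropy rate exists when conditional probabilities are bounded below and forget the past exponentially fast. They record its existence for general stationary ergodic processes as an open problem. Hanawal \& Sundaresan \cite[Sec.~I]{HS} drew attention to {\em finitary} codings of iid processes. By work of Marton \& Shields \cite{MarShi}, these have the blowing-up property, and their information spectrum concentrates exponentially fast. Whether it satisfies the LDP was left open in \cite{HS}.

Our contribution has two parts. The first is a necessary and sufficient condition for the guesswork of an arbitrary source to satisfy the LDP (Theorem \ref{thm:criterion}). This weakens the hypothesis of \cite[Prop.~7]{HS} and strengthens its conclusion. It also removes the smoothness assumption of \cite{CD}.

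The second part, which takes most of the work, determines which guessing exponents a finitary source is guaranteed to have. Suppose that the entropy rate is $H$, and that the coding window is longer than $m$ with probability about $e^{-cm}$. We prove that $E(\rho)$ exists whenever
\begin{equation}
 \label{eqn:interval}
 -\frac{c}{H}\le\rho\le\frac{c}{L-H}
\end{equation}
(Theorem \ref{thm:existence}), and that neither constant can be improved (Theorem \ref{thm:sharp}). The sources that show this settle both open questions above in the negative. They also have exponents on an interval around zero although neither their information spectrum nor their guesswork satisfies the LDP. With superexponential tails, both LDPs hold (Theorem \ref{thm:fast}).

Several ideas come from earlier work. The quantity $t-I(t)$, which counts strings, appears in Han's treatment of source coding exponents \cite[Sec.~1.9]{Han}. Comparisons between the rank and the probability of a string are used in \cite{CD}. Our concatenation arguments follow the Ruelle--Lanford method, as presented in \cite{CJPS}, and our covering lemma is in the spirit of the quasi-tilings of Ornstein \& Weiss \cite{OW}. For {\em empirical averages}, it is known that superexponential $\phi$-mixing gives the LDP (Bryc \cite{Bryc}), while exponential convergence and Doeblin's condition do not (Bryc \& Smolenski \cite{BS}, Bryc \& Dembo \cite{BD}). Those counterexamples suggested our use of long excursions of widely separated lengths.

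Section \ref{sec:counting} relates guessing to the counting of probable strings. Section \ref{sec:results} states the main results, and Section \ref{sec:examples} illustrates them. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} concludes.

\section{Guessing and Counting}
\label{sec:counting}

In this section we express first the moments, and then the distribution, of the number of guesses in terms of $P_n$.

\subsection{Moments}
For $\alpha>0$ let $Z_n(\alpha):=\sum_{x\in\X^n}P_n(x)^\alpha$. The R\'enyi entropy rate of order $\alpha\ne1$ is the limit of $(n(1-\alpha))^{-1}\ln Z_n(\alpha)$, if there is one. The next result is due to Arikan \cite{Arikan} for $\rho>0$. For $-1<\rho<0$, see Li \cite[Th.~2.1 and 2.2]{Li}.

\begin{proposition}
\label{prop:arikan}
For $\rho>-1$ and $\alpha=1/(1+\rho)$,
\[
 \left|E_n(\rho)-\frac{1+\rho}{n}\ln Z_n(\alpha)\right|\le|\rho|\,\frac{\ln(1+nL)}{n}.
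\]
\end{proposition}

Jensen's inequality gives $\ln Z_n(\alpha)\ge(1-\alpha)H(P_n)$, where $H(P_n)$ is the Shannon entropy. A stationary source with entropy rate $H$ therefore satisfies
\begin{equation}
 \label{eqn:jensen}
 \underline E(\rho)\ge\rho H,\qquad\rho>-1.
\end{equation}
Since $0\le Y_n\le L$, the functions $E_n$, $\overline E$ and $\underline E$ are $L$-Lipschitz. For $\rho\le-1$, the $\rho$th moment of $G_n^*(X^n)$ lies between $\max_xP_n(x)$ and $(1+nL)\max_xP_n(x)$, so that $E_n(\rho)-E_n(-1)\to0$. It is thus enough to consider $\rho\ge-1$.

\subsection{The counting profile}
Let
\[
 N_n(t):=\left|\{x\in\X^n:P_n(x)\ge e^{-nt}\}\right|,\qquad s_n(t):=n^{-1}\ln N_n(t).
\]

\begin{definition}
A nondecreasing right-continuous function $s:\mathbb{R}\to[-\infty,L]$ is the {\em counting profile} of the source if
\begin{equation}
 \label{eqn:profile}
 s(t-)\le\liminf_{n\to\infty}s_n(t)\le\limsup_{n\to\infty}s_n(t)\le s(t),\qquad t\in\mathbb{R}.
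\end{equation}
Equivalently, $s_n\to s$ at every continuity point of $s$.
\end{definition}

A profile inherits two properties from $s_n$: its values lie in $\{-\infty\}\cup[0,L]$, and $s(t)\le t$. For $z\ge0$, and with $\inf\emptyset=\infty$, define
\begin{equation}
 \label{eqn:J}
 T(z):=\inf\{t:s(t)\ge z\},\qquad J(z):=T(z)-z.
\end{equation}
Put $J(z)=\infty$ for $z<0$. By right-continuity,
\begin{equation}
 \label{eqn:inverse}
 T(z)\le t\iff s(t)\ge z\qquad(z\ge0,\ t\in\mathbb{R}).
\end{equation}

\begin{proposition}
\label{prop:local}
If the source has a counting profile, then for every $z\in\mathbb{R}$,
\[
 \lim_{\eps\downarrow0}\liminf_{n\to\infty}\frac1n\ln\Pr\{|Y_n-z|<\eps\}
 =\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1n\ln\Pr\{|Y_n-z|<\eps\}=-J(z).
\]
\end{proposition}

\begin{IEEEproof}
We may assume $z\ge0$. Take $t<T(z)$. Then $s(t)<z-\eps$ for small $\eps$, and so $N_n(t)<e^{n(z-\eps)}$ for large $n$. A string for which $|Y_n-z|<\eps$ then has rank above $N_n(t)$, and hence probability below $e^{-nt}$. There are at most $e^{n(z+\eps)}$ such strings, so the upper limit is at most $z+\eps-t$. Let $\eps\downarrow0$ and $t\uparrow T(z)$.

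For the lower bound, assume $T(z)<\infty$ and take $t>T(z)$. Then $\liminf s_n(t)\ge s(T(z))\ge z$, so $k_n:=\min\{N_n(t),\lceil e^{nz}\rceil\}$ satisfies $n^{-1}\ln k_n\to z$. At least $k_n/2$ strings have rank in $(k_n/2,k_n]$. Each has probability at least $e^{-nt}$, and each gives $|Y_n-z|<\eps$ when $n$ is large. The lower limit is therefore at least $z-t$. Let $t\downarrow T(z)$.
\end{IEEEproof}

\section{Large Deviation Results}
\label{sec:results}

We write $v^+=\max\{v,0\}$. Positions in a string are called {\em sites}, and an interval of sites is a set of consecutive integers.

\begin{definition}
Probability measures $(\mu_n)$ on $\mathbb{R}$ satisfy the {\em LDP} with rate function $I:\mathbb{R}\to[0,\infty]$ if $I$ has compact level sets and, for all closed $F$ and open $O$,
\[
 \limsup_{n\to\infty}n^{-1}\ln\mu_n(F)\le-\inf_FI,\qquad
 \liminf_{n\to\infty}n^{-1}\ln\mu_n(O)\ge-\inf_OI.
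\]
Random variables satisfy the LDP if their distributions do.
\end{definition}

\subsection{General sources}

\begin{thm}
\label{thm:criterion}
The following hold for every source.
\begin{enumerate}
\item The guesswork satisfies the LDP if and only if the source has a counting profile $s$. In that case the rate function is $J$ in (\ref{eqn:J}), $E(\rho)$ exists for all real $\rho$, and
\begin{equation}
 \label{eqn:Eprofile}
 E(\rho)=\sup_{t\in\mathbb{R}}\{(1+\rho)s(t)-t\},\qquad\rho>-1.
\end{equation}
\item If the information spectrum satisfies the LDP with rate function $I$, then the source has the profile $s(t)=\sup_{u\le t}\{u-I(u)\}$. Consequently (\ref{eqn:HS}) holds for all $\rho>-1$, and the guesswork satisfies the LDP with
\[
 J(z)=\inf\{t:t-I(t)\ge z\}-z,\qquad z\ge0.
\]
\end{enumerate}
\end{thm}

The converse of the second statement fails, even for stationary ergodic sources (Example \ref{ex:strict}).

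\subsection{Finitary sources}

Let $U=(U_i:i\in\mathbb{Z})$ be iid {\em inputs} with values in any measurable space, and let $\tau$ be the shift.

\begin{definition}
An $\X$-valued process $X_i=f(\tau^iU)$ is {\em finitary} if it has a {\em coding radius}. This is an almost surely finite random variable $R=R(U)\in\{0,1,\dots\}$ such that, for all $r\ge0$ and $x\in\X$, the event $\{R\le r,\ X_0=x\}$ is determined by $U_{-r},\dots,U_r$, up to a null set. The {\em tail exponent} of the coding is
\begin{equation}
 \label{eqn:tail}
 c:=\limsup_{r\to\infty}\frac{1}{2r+1}\ln\frac{1}{\Pr\{R>r\}}\in[0,\infty].
\end{equation}
\end{definition}

We put $R_i=R(\tau^iU)$ and call $[i-R_i,i+R_i]$ the {\em window} of site $i$. A finitary source is stationary and ergodic. Because (\ref{eqn:tail}) is an upper limit, a lower bound on $c$ constrains the tail only along a sequence of radii.

\begin{thm}
\label{thm:existence}
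For a finitary source with tail exponent $c>0$ and entropy rate $H$, the exponent $E(\rho)$ exists at every $\rho\ge-1$ such that
\begin{equation}
 \label{eqn:condition}
 \rho^+L-\rho H\le c.
\end{equation}
\end{thm}

Condition (\ref{eqn:condition}) is (\ref{eqn:interval}), with $c/0=\infty$. It holds in particular when $|\rho|\le c/L$. Its left side is the most that the moment can gain, per site, from a stretch on which the source behaves atypically. Its right side is the cost, per site, of a stretch with very long windows. The next theorem shows that this balance is exact.

\begin{thm}
\label{thm:sharp}
Let $0<c<\infty$, $0\le h\le L$ and $\eps>0$. There is a finitary source on $\X$, with finite-valued inputs, tail exponent $c$, and entropy rate within $\eps$ of $h$, for which $\underline E(\rho)<\overline E(\rho)$ at every $\rho\ge-1$ such that
\[
 \rho^+L-\rho h\ge c+\eps.
\]
For this source, the upper limit in (\ref{eqn:tail}) is a limit.
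\end{thm}

Take $h=L/2$. By Theorem \ref{thm:criterion}, neither the information spectrum nor the guesswork of this source satisfies the LDP, however large $c$ is. This answers the question in \cite{HS}. Next, given a positive $\alpha\ne1$, put $\rho=1/\alpha-1$ and choose $c+\eps\le|\rho|L/2$. By Proposition \ref{prop:arikan}, the source has no R\'enyi entropy rate of order $\alpha$. This answers the question in \cite{WLXH}.

Any decay faster than exponential restores the LDP.

\begin{thm}
\label{thm:fast}
Consider a finitary source.
\begin{enumerate}
\item If $c=\infty$, then the guesswork satisfies the LDP, and its rate function is the Legendre-Fenchel dual of $E$.
\item If $r^{-1}\ln\Pr\{R>r\}\to-\infty$, then the information spectrum also satisfies the LDP.
\end{enumerate}
\end{thm}

This theorem is mainly of interest for infinite input alphabets, since with finite-valued inputs $c=\infty$ forces $R$ to be bounded.

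\subsection{Standard results used in the proofs}

The following is a combination of \cite[Th.~4.1.11 and Lemma 1.2.18]{DZ}.

\begin{proposition}
\label{prop:localglobal}
Suppose that $\limsup_nn^{-1}\ln\mu_n(\mathbb{R}\setminus[-M,M])\to-\infty$ as $M\to\infty$. Suppose also that, for each $t$, the lower and upper limits of $n^{-1}\ln\mu_n((t-\eps,t+\eps))$ tend to a common value $-I(t)$ as $\eps\downarrow0$. Then $(\mu_n)$ satisfies the LDP with rate function $I$.
\end{proposition}

The rate function in an LDP is unique \cite[Lemma 4.1.4]{DZ}. Both facts remain true when $n$ runs through a subsequence. If uniformly bounded variables $Y_n$ satisfy the LDP with rate function $J$, then $n^{-1}\ln\Ex[e^{n\rho Y_n}]\to\sup_z\{\rho z-J(z)\}$ by Varadhan's theorem \cite[Th.~4.3.1]{DZ}.

For $\delta\le1/2$, an $n$-element set has at most $e^{nh_b(\delta)}$ subsets of size at most $\delta n$, where $h_b$ is the binary entropy function. Finally, for $v_1,\dots,v_M\ge0$ and $\alpha>0$,
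\begin{equation}
 \label{eqn:powers}
 \Big(\sum_iv_i\Big)^\alpha\le M^\alpha\sum_iv_i^\alpha,\qquad
 \sum_iv_i^\alpha\le M^{(1-\alpha)^+}\Big(\sum_iv_i\Big)^\alpha.
\end{equation}

\section{Examples}
\label{sec:examples}

The LDP for the information spectrum is established in \cite[Sec.~IV]{HS} for iid, Markov, unifilar, Pfister--Sullivan and mixed sources. Theorem \ref{thm:criterion} turns each of these into an LDP for the guesswork. The first two examples below show that it goes beyond \cite{CD} and \cite{HS}, respectively.

\begin{example}[Mixed source]
Let $X^n$ be a fixed constant string with probability $1/2$, and uniform on $\X^n$ otherwise. The profile equals $-\infty$ on $(-\infty,0)$, $0$ on $[0,L)$, and $L$ on $[L,\infty)$. The guesswork therefore satisfies the LDP with $J(0)=0$, $J(z)=L-z$ on $(0,L]$, and $J=\infty$ elsewhere. This rate function is not convex, so it is not the dual of the nondifferentiable exponent $E(\rho)=\rho^+L$.
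\end{example}

\begin{example}[LDP for the guesswork but not for the spectrum]
\label{ex:strict}
Let $\ell_k=(k+3)!$ for $k\ge1$. Let $(B_i)$ be fair bits. Independently, let $(M_i)$ be iid, equal to $\ell_k$ with probability $e^{-\ell_k}$ and to $0$ otherwise. Put $X_i=2$ if $B_i=1$ and the last one of $B$ before $i$ is at $i-M_i$. Otherwise put $X_i=B_i$. Then $R=M_0$ is a coding radius, and $\Pr\{R>\ell_k\}\le2e^{-\ell_{k+1}}$. Thus $c=\infty$, and the guesswork satisfies the LDP by Theorem \ref{thm:fast}.

Let $n=\ell_k$ and $P_n(x)>0$. The string $x$ determines $B^n$, and given $B^n$ the letters at the ones of $B^n$ are independent. The first of them takes each of the values $1$ and $2$ with probability at least $(2e)^{-n}$; for the value $2$, take $M_i=n$ and prescribe at most $n$ earlier bits. Every later one takes each of its possible values with probability at least $e^{-g}$, where $g$ is its distance from the preceding one. Hence $P_n(x)\ge(2e)^{-2n}$, and $\nu_n((3.5,\infty))=0$. An LDP would thus have $I=\infty$ on $(3.5,\infty)$, and $\nu_n([4,\infty))$ would decay superexponentially.

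However, for $n=\ell_k/4$ and $k\ge2$, the string $0\cdots02$ requires $M_n\ge\ell_k$. Its probability lies between $2^{-4n-1}e^{-4n}$ and $e^{-4n}$, so $\nu_n([4,\infty))\ge e^{-8n}$. The information spectrum therefore fails the LDP. This also shows that $c=\infty$ does not suffice in the second part of Theorem \ref{thm:fast}.
\end{example}

\begin{example}[Hidden Markov source with countably many states]
Let $X_i$ be an $\X$-valued function of the $i$th state of a stationary Markov chain on a countable set. Assume that every row of the transition matrix dominates $\delta\mu$, for a fixed pmf $\mu$ and $\delta\in(0,1)$. The chain can be generated from iid inputs so that at each time, with probability $\delta$, the state is drawn afresh from $\mu$. The time since the last such draw is a coding radius, and $\Pr\{R>r\}=(1-\delta)^{r+1}$. By Theorem \ref{thm:existence}, $E(\rho)$ exists on the interval (\ref{eqn:interval}) with $c=-\frac12\ln(1-\delta)$.
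\end{example}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:criterion}}

Suppose that there is a profile. Since $0\le Y_n\le L$, Propositions \ref{prop:local} and \ref{prop:localglobal} give the LDP with rate function $J$. By Varadhan's theorem, $E(\rho)=\sup_{z\ge0}\{(1+\rho)z-T(z)\}$ for all real $\rho$. By (\ref{eqn:inverse}), this is the supremum of $(1+\rho)z-t$ over all pairs with $0\le z\le s(t)$, which gives (\ref{eqn:Eprofile}).

Conversely, suppose that the guesswork satisfies the LDP with some rate function $\tilde J$. By Helly's selection theorem, every subsequence has a further subsequence along which (\ref{eqn:profile}) holds for some $s$. The argument just given applies along that subsequence. By uniqueness, the function $J$ built from $s$ equals $\tilde J$. Then (\ref{eqn:inverse}) gives
\[
 s(t)=\sup\{z\ge0:\tilde J(z)+z\le t\},
\]
with $\sup\emptyset=-\infty$. All subsequential limits therefore coincide, and $s$ is a profile for the whole sequence.

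For the second statement, observe that
\[
 N_n(t)=\int_{[0,t]}e^{nu}\,\nu_n(du),
\]
and that $I=\infty$ on $(-\infty,0)$. Put $s(t)=\sup_{u\le t}\{u-I(u)\}$. As $u-I(u)$ is upper semicontinuous, the supremum is attained and $s$ is right-continuous. Write $[0,t]$ as a finite union of closed intervals of length at most $\eps$, and apply the large deviation upper bound to each. This gives $\limsup s_n(t)\le s(t)+\eps$. For $u<t$, the lower bound on small open intervals around $u$ gives $\liminf s_n(t)\ge u-I(u)$. Hence (\ref{eqn:profile}) holds. Substituting $s$ in (\ref{eqn:J}) and (\ref{eqn:Eprofile}) yields the stated formulas. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:existence}}
\label{subsec:existence}

We bound $Z_n(\alpha)$ from below by a supermultiplicative sequence. We then bound it from above by the same sequence, after removing the stretches on which windows are long.

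{\em Step 1: Local weights.} For $m\ge1$, $A\subseteq[1,m]$ and $y\in\X^A$, define
\[
 w_{m,A}(y):=e^{-L(m-|A|)}\Pr\big\{X_i=y_i\text{ and }[i-R_i,i+R_i]\subseteq[1,m]\text{ for all }i\in A\big\}.
\]
The empty set is allowed, and its one string has weight $e^{-Lm}$, also when $m=0$. The event in this definition is determined by $U_1,\dots,U_m$. Disjoint blocks of inputs are independent, so concatenation satisfies
\begin{equation}
 \label{eqn:concat}
 w_{m+m',\,A\cup(m+A')}(yy')\ge w_{m,A}(y)\,w_{m',A'}(y').
\end{equation}
Each $y$ has $e^{L(m-|A|)}$ extensions to $\X^m$, and therefore
\begin{equation}
 \label{eqn:extend}
 P_m(x)\ge w_{m,A}(y)\quad\text{for some extension $x$ of $y$}.
\end{equation}
For fixed $A$, different strings $y$ have different extensions. Put
\[
 \zeta_m(\alpha):=\max_{A\subseteq[1,m]}\sum_{y\in\X^A}w_{m,A}(y)^\alpha.
\]
Then $e^{-\alpha Lm}\le\zeta_m(\alpha)\le Z_m(\alpha)\le e^{Lm}$ by (\ref{eqn:extend}), and $\zeta_{m+m'}\ge\zeta_m\zeta_{m'}$ by (\ref{eqn:concat}). Fekete's lemma gives
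\begin{equation}
 \label{eqn:lower}
 \phi(\alpha):=\sup_{m\ge1}\frac1m\ln\zeta_m(\alpha)=\lim_{m\to\infty}\frac1m\ln\zeta_m(\alpha)\le\liminf_{n\to\infty}\frac1n\ln Z_n(\alpha).
\end{equation}

{\em Step 2: A covering lemma.} Fix $0<c'<c$ and an integer $K\ge8$. By (\ref{eqn:tail}), we can choose radii $r_1>\dots>r_K$ such that the lengths $m_j=2r_j+1$ satisfy
\[
 m_K\ge K,\qquad m_j\ge Km_{j+1}\quad(j<K),\qquad\Pr\{R>r_j\}\le e^{-c'm_j}\quad(j\le K).
\]
Call the interval $[i-r_j,i+r_j]$ {\em bad} if $R_i>r_j$. This event is determined by the inputs in the interval, and has probability at most $e^{-c'm_j}$.

Let $\mathcal B$ be a family of disjoint subintervals of $[1,n]$. Its {\em gaps} are the maximal intervals of $[1,n]$ that it leaves uncovered. A site in a gap is {\em resolved} if its window lies inside that gap.

\begin{lemma}
\label{lem:cover}
Let $n\ge Km_1$. For every realization of the inputs, there is a family $\mathcal B$ of disjoint bad subintervals of $[1,n]$ whose gaps contain at most $4n/K$ unresolved sites.
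\end{lemma}

\begin{IEEEproof}
We select intervals in stages $j=1,\dots,K$. At stage $j$, select a maximal family of bad subintervals of length $m_j$ that are disjoint from each other and from all earlier selections. The stages cover disjoint sets, so some stage $j$ covers at most $n/K$ sites. Let $\mathcal B$ consist of the intervals selected {\em before} that stage. Each has length at least $Km_j$, so there are at most $n/(Km_j)+1$ gaps.

Let $i$ be an unresolved site. The first possibility is that $[i-r_j,i+r_j]$ leaves the gap of $i$. This happens for at most $m_j$ sites in each gap, and so for at most $n/K+m_1\le2n/K$ sites in all. Otherwise this interval lies in the gap, and $R_i>r_j$ because $i$ is unresolved. By maximality, the interval meets one selected at stage $j$, so $i$ is within $2r_j$ of the centre of the latter. Each interval of stage $j$ accounts in this way for fewer than $2m_j$ sites, which gives at most $2n/K$ further sites.
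\end{IEEEproof}

{\em Step 3: The upper bound.} A {\em pattern} is a pair $\pi=(\mathcal B,A)$. Here $\mathcal B$ is a family of disjoint subintervals of $[1,n]$ with lengths in $\{m_1,\dots,m_K\}$, and $A$ is obtained from the union of its gaps by deleting at most $4n/K$ sites. A pattern is determined by its sets of left endpoints, right endpoints and deleted sites. The number $\Pi_n$ of patterns is therefore at most $e^{3nh_b(4/K)}$.

Let $\Omega_\pi$ be the event that all intervals of $\mathcal B$ are bad and all sites of $A$ are resolved. For $n\ge Km_1$ these events cover the sample space, by Lemma \ref{lem:cover}. The first inequality in (\ref{eqn:powers}) gives
\begin{equation}
 \label{eqn:patterns}
 Z_n(\alpha)\le\Pi_n^\alpha\sum_\pi\sum_{x\in\X^n}\Pr\{\Omega_\pi,\ X^n=x\}^\alpha.
\end{equation}

Fix $\pi$, and let $b$ be the total length of its intervals. For $y\in\X^A$, the event $\{\Omega_\pi,\ X_A=y\}$ is an intersection of one event for each interval of $\mathcal B$ and one for each gap. Each of these is determined by the inputs in its own interval or gap, so they are independent. Push the gaps together to form $[1,n-b]$, let $A'$ be the image of $A$, and regard $y$ as an element of $\X^{A'}$. Repeated use of (\ref{eqn:concat}) yields
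\[
 \Pr\{\Omega_\pi,\ X_A=y\}\le e^{-c'b}\,e^{4Ln/K}\,w_{n-b,A'}(y).
\]
Each $y$ has at most $e^{L(b+4n/K)}$ extensions to $\X^n$. By the second inequality in (\ref{eqn:powers}), and since $\zeta_{n-b}(\alpha)\le e^{(n-b)\phi(\alpha)}$,
\begin{align*}
 \sum_x\Pr\{\Omega_\pi,\ X^n=x\}^\alpha
 &\le e^{(1-\alpha)^+L(b+4n/K)}\sum_y\Pr\{\Omega_\pi,\ X_A=y\}^\alpha\\
 &\le\exp\Big\{b\big((1-\alpha)^+L-\alpha c'\big)+(n-b)\phi(\alpha)+\frac{4(1+\alpha)Ln}{K}\Big\}.
\end{align*}
Insert this in (\ref{eqn:patterns}) and maximize over $0\le b\le n$. Letting $n\to\infty$, then $K\to\infty$, and then $c'\uparrow c$, we obtain
\begin{equation}
 \label{eqn:upper}
 \limsup_{n\to\infty}\frac1n\ln Z_n(\alpha)\le\max\big\{\phi(\alpha),\ (1-\alpha)^+L-\alpha c\big\}.
\end{equation}

{\em Step 4: Conclusion.} Let $\rho>-1$ and $\alpha=1/(1+\rho)$. Multiply (\ref{eqn:lower}) and (\ref{eqn:upper}) by $1+\rho$ and apply Proposition \ref{prop:arikan}, to get
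\[
 \overline E(\rho)\le\max\{\underline E(\rho),\ \rho^+L-c\}.
\]
Under (\ref{eqn:condition}) we have $\rho^+L-c\le\rho H\le\underline E(\rho)$ by (\ref{eqn:jensen}), so $E(\rho)$ exists. If (\ref{eqn:condition}) holds at $\rho=-1$, then it holds on $(-1,0]$, and $\overline E(-1)=\underline E(-1)$ by continuity. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:sharp}}

Each letter of the source will be either uniform or fixed. Normally a fraction of about $h/L$ of the letters is uniform, but in rare {\em bursts} all of them are, or none. Every burst is flanked by normal stretches of comparable length. At some block lengths a single burst can fill the block, while at others the flanking stretches cannot be avoided.

Choose an integer $q\ge2$ such that $\eta=1/q$ satisfies $c/(1-\eta)\le c+\eps/2$. Let $d\ge4q$ be a large integer. We write $o_d(1)$ for a quantity whose absolute value, for all $n\ge n_0(d)$, is at most a constant that tends to zero as $d\to\infty$. Neither that constant nor $n_0(d)$ depends on $\rho$. The inputs are $U_i=(W_i,V_i,\xi_i)$, with independent components. Here $W_i$ is uniform on $\{1,\dots,M\}$, $V_i$ is a bit with $\Pr\{V_i=1\}=e^{-c}$, and $\xi_i$ is uniform on $\X$.

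{\em Step 1: Markers.} Call $i$ a {\em marker} if $W_i>W_{i'}$ whenever $0<|i'-i|\le d$. Distinct markers are more than $d$ apart. Let $\Delta_i\ge0$ be the distance from $i$ to the last marker at or before $i$. We claim that $M$ can be chosen so that
\begin{equation}
 \label{eqn:markers}
 \Pr\{\Delta_0>r\}=O(e^{-3cr}),\qquad r\to\infty.
\end{equation}
Suppose that $[-jd,jd]$ has no marker, and that $W$ takes distinct values on the $m=2(j+1)d+1$ sites of $[-(j+1)d,(j+1)d]$. Starting at $0$, we can then take $j$ steps of length at most $d$, each to a larger value of $W$. There are $(2d)^j$ walks of this kind, and $W$ increases strictly along a given one with probability at most $1/(j+1)!$. Hence
\[
 \Pr\{[-jd,jd]\text{ has no marker}\}\le\frac{(2d)^j}{(j+1)!}+\frac{m^2}{M}.
\]
Choose $j$, and then $M$, to make the right side at most $e^{-3cm}$. The event on the left depends on $m$ consecutive inputs. By independence, $\Pr\{\Delta_0>r\}\le e^{-3cm\lfloor r/m\rfloor}$, which proves (\ref{eqn:markers}).

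Let $\theta=\lfloor dh/L\rfloor/d$, and put
\[
 \beta_i:=\lfloor\theta(\Delta_i+1)\rfloor-\lfloor\theta\Delta_i\rfloor\in\{0,1\}.
\]
This depends only on $\Delta_i$ modulo $d$.

{\em Step 2: The source.} Let $D_i$ be the distance from $i$ to the nearest zero of $V$, so that $\Pr\{D_i>r\}=e^{-c(2r+1)}$. A {\em run} is a maximal interval of ones of $V$. Along a run of length $m$, the values of $D$ are
\begin{equation}
 \label{eqn:run}
 1,2,\dots,\lceil m/2\rceil,\ \lfloor m/2\rfloor,\dots,2,1.
\end{equation}
For $k\ge1$ put $\ell_k=(d+k)!$ and $S_k=\{\eta\ell_k+1,\dots,\ell_k\}$. Let $S=\bigcup_kS_k$, and call $i$ a {\em burst site} if $D_i\in S$. Define
\[
 a_i:=\begin{cases}
 1,&D_i\in S_k\text{ with $k$ even},\\
 0,&D_i\in S_k\text{ with $k$ odd},\\
 \beta_i,&D_i\notin S.
 \end{cases}
\]
Set $X_i=\xi_i$ if $a_i=1$, and let $X_i$ be a fixed letter if $a_i=0$. Then $R=\max\{D_0,\Delta_0+d\}$ is a coding radius. By (\ref{eqn:markers}), $\Pr\{R>r\}\sim e^{-c(2r+1)}$, so (\ref{eqn:tail}) is a limit and equals $c$.

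{\em Step 3: Reduction to the number of burst sites.} The thresholds $\eta\ell_1<\ell_1<\eta\ell_2<\cdots$ are at least $d$ apart, and the first is at least $d$. By (\ref{eqn:run}), the places where $D$ crosses a threshold upward are at least $d$ apart. The same is true of downward crossings. Cut $[1,n]$ at all crossings, and just before all markers. For $n\ge4d$ this produces at most $3(n/d+1)+1\le4n/d$ pieces. A piece either consists of burst sites with a common value of $a_i$, or has $a_i=\beta_i$ with $\Delta_i$ increasing in unit steps.

Given the cuts, there are at most $d+2$ possibilities for the $a_i$ on each piece. The number $\Gamma_n$ of possible vectors $a=(a_1,\dots,a_n)$ therefore satisfies
\begin{equation}
 \label{eqn:Gamma}
 \Gamma_n\le e^{nh_b(4/d)}(d+2)^{4n/d}=e^{n\,o_d(1)}.
\end{equation}
Let $b_n^1$ and $b_n^0$ count the burst sites of $[1,n]$ with $a_i=1$ and $a_i=0$, respectively. Put $b_n=b_n^1+b_n^0$ and $|a|=\sum_{i=1}^na_i$. The sum of $\beta_i$ over a piece telescopes, and is within $1$ of $\theta$ times the length of the piece. Thus, for every realization,
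\begin{equation}
 \label{eqn:active}
 L|a|=nh+(L-h)b_n^1-hb_n^0+n\,o_d(1).
\end{equation}

Given $a$, the string $X^n$ is uniform on a set of size $e^{L|a|}$. Hence $L\Ex|a|\le H(P_n)\le L\Ex|a|+\ln\Gamma_n$. Since $\Ex[b_n]\le n\Pr\{D_0>d\}$, the entropy rate is $h+o_d(1)$.

Next let $\rho>-1$ and $\alpha=1/(1+\rho)$. Let $p$ be the pmf of $a$, and put $\mu=\max_ap(a)e^{\rho L|a|}$. For each value of $a$,
\[
 \sum_x\Pr\{a,\ X^n=x\}^\alpha=\big(p(a)e^{\rho L|a|}\big)^\alpha.
\]
By (\ref{eqn:powers}), it follows that $\mu^\alpha\le Z_n(\alpha)\le\Gamma_n^{1+\alpha}\mu^\alpha$. Also $\mu\le\Ex[e^{\rho L|a|}]\le\Gamma_n\mu$. Combining these with Proposition \ref{prop:arikan}, (\ref{eqn:Gamma}) and (\ref{eqn:active}), we get
\begin{equation}
 \label{eqn:reduction}
 E_n(\rho)=\rho h+F_n+(1+|\rho|)\,o_d(1),\qquad
 F_n:=\frac1n\ln\Ex\big[e^{\rho(L-h)b_n^1-\rho hb_n^0}\big].
\end{equation}
By continuity, this holds at $\rho=-1$ too.

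{\em Step 4: Oscillation.} Fix $\rho\ge-1$ with $\lambda:=\rho^+L-\rho h\ge c+\eps$, and put $\gamma:=\lambda-c/(1-\eta)>0$. The exponent in the definition of $F_n$ is at most $\lambda b_n$. It equals $\lambda n$ if $\rho>0$ and $b_n^1=n$, or if $\rho<0$ and $b_n^0=n$.

First take $n=2(1-\eta)\ell_k-1$, with $k$ even if $\rho>0$ and odd if $\rho<0$. The interval $[1-\eta\ell_k,\,n+\eta\ell_k]$ is a run with probability $(1-e^{-c})^2e^{-c(2\ell_k-1)}$. When it is, $D_i\in S_k$ for all $i\in[1,n]$. Therefore
\begin{equation}
 \label{eqn:high}
 \limsup_{n\to\infty}F_n\ge\gamma.
\end{equation}

Now take $n=\lfloor\sqrt{\ell_k\ell_{k+1}}\rfloor$, so that $\ell_k/n\to0$ and $\ell_{k+1}/n\to\infty$. Let $\Omega$ be the event that $D_i\le\eta\ell_{k+1}$ for all $i\in[1,n]$. Then
\[
 \Ex[e^{\lambda b_n};\Omega^c]\le n\,e^{\lambda n-2c\eta\ell_{k+1}}\to0.
\]
On $\Omega$, every burst site of $[1,n]$ has $D_i\le\ell_k$. The runs through $1$ and $n$ thus contribute at most $4\ell_k$ to $b_n$. Every other run that meets $[1,n]$ lies inside it. Let $\mathcal R$ be the union of those of them that contain a burst site.

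The ratio $|S\cap[1,r]|/r$ has its local maxima at the points $r=\ell_j$, where it is at most $1-\eta+1/d$. By (\ref{eqn:run}), the same bound holds for the fraction of burst sites in any run. Hence, on $\Omega$,
\[
 b_n\le4\ell_k+(1-\eta+1/d)\,|\mathcal R|.
\]
The runs in $\mathcal R$ have length at least $d$. Counting their endpoints shows that $\mathcal R$ has at most $e^{2nh_b(1/d)}$ possible values. A value $\mathcal R_0$ has probability at most $e^{-c|\mathcal R_0|}$. Since $\lambda(1-\eta)-c=(1-\eta)\gamma>0$ and $|\mathcal R_0|\le n$,
\[
 \Ex[e^{\lambda b_n};\Omega]\le\exp\big\{4\lambda\ell_k+2nh_b(1/d)+n\big((1-\eta)\gamma+\lambda/d\big)\big\}.
\]
As $\lambda\le L|\rho|$, we conclude that $\liminf F_n\le(1-\eta)\gamma+(1+|\rho|)\,o_d(1)$. Together with (\ref{eqn:reduction}) and (\ref{eqn:high}), this gives
\begin{equation}
 \label{eqn:gap}
 \overline E(\rho)-\underline E(\rho)\ge\eta\gamma-(1+|\rho|)\,o_d(1).
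\end{equation}

It remains to choose one $d$ for all $\rho$. The choice of $\eta$ gives $\gamma\ge\lambda\eps/(2(c+\eps))$. If $\rho<0$, then $1+|\rho|\le2\lambda/c$. If $\rho>0$, then $h<L$ and $1+\rho\le\lambda/c+\lambda/(L-h)$. So $\gamma/(1+|\rho|)$ is bounded below by a positive constant depending only on $c$, $h$, $L$ and $\eps$. For large $d$, the right side of (\ref{eqn:gap}) is therefore positive for all the required $\rho$, and the entropy rate is within $\eps$ of $h$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:fast}}

{\em First statement.} We keep the notation of Section \ref{subsec:existence}. When $c=\infty$, (\ref{eqn:lower}) and (\ref{eqn:upper}) show that $n^{-1}\ln Z_n(\alpha)\to\phi(\alpha)$ for all $\alpha>0$. We prove that
\[
 s(t):=\inf_{\alpha>0}\{\alpha t+\phi(\alpha)\}
\]
is the counting profile. This function is concave and at most $L$. It is nondecreasing and upper semicontinuous, and hence right-continuous. The inequality $N_n(t)e^{-n\alpha t}\le Z_n(\alpha)$ gives the upper bound in (\ref{eqn:profile}).

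For the lower bound, let $\mathcal C_0$ be the set of $(t,z)\in\mathbb{R}^2$ such that, for some $m\ge1$ and $A\subseteq[1,m]$, at least $e^{mz}$ strings $y$ have $w_{m,A}(y)\ge e^{-mt}$. Let $\mathcal C$ be its closure. This set contains $(L,0)$, lies in $\{t\ge0,\ z\le L\}$, and is stable under increasing $t$ and decreasing $z$. Suppose that two points of $\mathcal C_0$ have block lengths $m$ and $m'$. Concatenating $m'$ blocks of the first kind and $m$ of the second shows, by (\ref{eqn:concat}), that their midpoint is in $\mathcal C_0$. Thus $\mathcal C$ is convex.

Given a point of $\mathcal C_0$ with block length $m$, concatenate $\lfloor n/m\rfloor$ such blocks, and complete the length to $n$ by a block with $A=\emptyset$. By (\ref{eqn:concat}) and (\ref{eqn:extend}),
\begin{equation}
 \label{eqn:achievable}
 \liminf_{n\to\infty}s_n(t')\ge z\qquad\text{for all }t'>t.
\end{equation}
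This holds for $(t,z)\in\mathcal C_0$, and by approximation for $(t,z)\in\mathcal C$.

Put $\chi(\alpha)=\sup_{(t,z)\in\mathcal C}\{z-\alpha t\}$. If $w>0$ is the $k$th largest weight for a given $(m,A)$, then $(-m^{-1}\ln w,\,m^{-1}\ln k)\in\mathcal C_0$, and so $w^\alpha\le e^{m\chi(\alpha)}/k$. Summing over $k$ gives $\zeta_m(\alpha)\le(1+mL)e^{m\chi(\alpha)}$. Hence $\phi\le\chi$.

Now let $(t,z)\notin\mathcal C$. By separation, there are real $u,v$ with
\[
 uz-vt>\sup_{(t',z')\in\mathcal C}\{uz'-vt'\}.
\]
The stability properties of $\mathcal C$ force $u,v\ge0$. Since $z'-t'\le L$ on $\mathcal C$, the strict inequality survives the addition of the same small positive number to $u$ and $v$. We may thus assume $u,v>0$. With $\alpha=v/u$ we get $z-\alpha t>\chi(\alpha)\ge\phi(\alpha)$, so that $z>s(t)$. It follows that $(t,s(t))\in\mathcal C$ whenever $s(t)>-\infty$. Now (\ref{eqn:achievable}) gives the lower bound in (\ref{eqn:profile}).

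By Theorem \ref{thm:criterion}, the guesswork satisfies the LDP with rate function $J$, and $E$ is the dual of $J$. Since $s$ is concave, (\ref{eqn:inverse}) shows that $J$ is convex. Being also lower semicontinuous, $J$ is the dual of $E$.

{\em Second statement.} We verify the hypotheses of Proposition \ref{prop:localglobal}. The first holds because $\nu_n$ lives on $[0,\infty)$ and $\nu_n((M,\infty))\le e^{n(L-M)}$. For the second, fix $t\ge0$ and $\eps\in(0,1)$, and write $O_\eps=(t-\eps,t+\eps)$. For $m\ge3/\eps$, put $g=\lceil\eps m\rceil$ and
\[
 \mathcal U:=\{u\in\X^m:-m^{-1}\ln P_m(u)\in O_\eps\},\qquad
 F:=\{R_i>g\text{ for some }i\in[1,m]\}.
\]
By hypothesis, for all large $m$ and all $u\in\mathcal U$,
\[
 \Pr(F)\le m\Pr\{R>g\}\le\tfrac12e^{-m(t+1)}\le\tfrac12P_m(u).
\]
The event $\{X^m=u\}$ lies between $\{X^m=u\}\setminus F$ and $\{X^m=u\}\cup F$. Both of these are determined by $U_{1-g},\dots,U_{m+g}$, and their probabilities are within a factor $2$ of $P_m(u)$.

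Place $k=\lfloor n/(m+2g)\rfloor$ blocks of length $m$ in $[1,n]$, with $2g$ sites between successive blocks. For $u_1,\dots,u_k\in\mathcal U$, let $Q$ be the probability that the blocks read $u_1,\dots,u_k$. By independence of the bounding events,
\[
 2^{-k}\prod_jP_m(u_j)\le Q\le2^k\prod_jP_m(u_j).
\]
There are $e^{L(n-km)}$ strings $x\in\X^n$ with these blocks. At least half of the mass $Q$ is thus carried by those with $\frac12e^{-L(n-km)}Q\le P_n(x)\le Q$. For large $n$, each such string satisfies
\[
 \left|-\frac1n\ln P_n(x)-t\right|\le\eps+\frac{k+1}{n}\ln2+(L+t)\Big(1-\frac{km}{n}\Big)<C\eps,
\]
where $C=2+3(L+t)$. Summing over $u_1,\dots,u_k$ gives $\nu_n(O_{C\eps})\ge\frac12\big(\nu_m(O_\eps)/2\big)^k$. Since $k\le n/m$, letting $n\to\infty$ and then $m\to\infty$ yields
\[
 \liminf_{n\to\infty}\frac1n\ln\nu_n(O_{C\eps})\ge\limsup_{m\to\infty}\frac1m\ln\nu_m(O_\eps).
\]
As $\eps\downarrow0$, the two limits in Proposition \ref{prop:localglobal} therefore agree. For $t<0$ both equal $-\infty$. \hfill$\blacksquare$

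\section{Conclusion}
\label{sec:conclusion}

The guesswork satisfies the LDP exactly when the source has a counting profile. The LDP for the information spectrum is one way to obtain a profile, and is strictly stronger. For finitary sources, superexponential coding tails give both LDPs. Exponential tails guarantee neither, but they do guarantee the guessing exponents in the interval (\ref{eqn:interval}), whose constants are best possible.

This sharpness concerns the class of sources with a given tail exponent and nearly a given entropy rate. An individual source may have exponents well outside the interval. We have not decided whether a single finitary source, necessarily with $c=0$, can lack $E(\rho)$ at every $\rho\ne0$. It would also be of interest to find the corresponding threshold for guessing with side information.

\begin{thebibliography}{99}

\bibitem{Massey} J.~L. Massey, ``Guessing and entropy,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1994, p.~204.

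\bibitem{Arikan} E.~Arikan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~99--105, 1996.

\bibitem{MS} D.~Malone and W.~G. Sullivan, ``Guesswork and entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~3, pp.~525--526, 2004.

\bibitem{PS} C.-E. Pfister and W.~G. Sullivan, ``R\'enyi entropy, guesswork moments, and large deviations,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, pp.~2794--2800, 2004.

\bibitem{HS} M.~K. Hanawal and R.~Sundaresan, ``Guessing revisited: A large deviations approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, pp.~70--78, 2011; arXiv:1008.1977.

\bibitem{CD} M.~M. Christiansen and K.~R. Duffy, ``Guesswork, large deviations, and Shannon entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, pp.~796--802, 2013.

\bibitem{Li} J.~Li, ``Large deviations for conditional guesswork,'' arXiv:1809.10921.

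\bibitem{Beirami} A.~Beirami, R.~Calderbank, M.~Christiansen, K.~Duffy, and M.~M\'edard, ``A characterization of guesswork on swiftly tilting curves,'' arXiv:1801.09021.

\bibitem{GMT} A.~Girish, A.~P. Motter, and E.~Telatar, ``Tail exponents of conditional guesswork via the method of types,'' arXiv:2608.17949.

\bibitem{CJPS} N.~Cuneo, V.~Jak\v{s}i\'c, C.-A. Pillet, and A.~Shirikyan, ``Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces,'' arXiv:1712.09038.

\bibitem{WLXH} C.~Wu, Y.~Li, L.~Xu, and G.~Han, ``R\'enyi entropy rate of stationary ergodic processes,'' arXiv:2207.07554.

\bibitem{MarShi} K.~Marton and P.~C. Shields, ``The positive-divergence and blowing-up properties,'' \emph{Israel J. Math.}, vol.~86, pp.~331--348, 1994.

\bibitem{Han} T.~S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{OW} D.~S. Ornstein and B.~Weiss, ``Entropy and isomorphism theorems for actions of amenable groups,'' \emph{J. Analyse Math.}, vol.~48, pp.~1--141, 1987.

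\bibitem{Bryc} W.~Bryc, ``On large deviations for uniformly strong mixing sequences,'' \emph{Stochastic Process. Appl.}, vol.~41, pp.~191--202, 1992.

\bibitem{BS} W.~Bryc and W.~Smolenski, ``On the convergence of averages of mixing sequences,'' \emph{J. Theoret. Probab.}, vol.~6, no.~3, 1993.

\bibitem{BD} W.~Bryc and A.~Dembo, ``Large deviations and strong mixing,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~32, no.~4, pp.~549--569, 1996.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\end{thebibliography}

\end{document}
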